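\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\newtheorem*{swan}{Stickelberger--Swan Theorem}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\disc}{disc}

\title{\Large\bfseries An Optimal Swan-like Theorem and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antonia W.\ Bluher proved in 2004 that, for odd $n$, the parity of the number of irreducible factors of $x^n+\sum_{i\in S}x^i+1\in\F_2[x]$ depends only on $n \bmod 8$, provided $S$ lies in a certain set of about $n/3$ odd exponents. We give a formula for this parity for every square-free polynomial of odd degree. It yields a theorem that contains hers and also covers the $2\lfloor n/4\rfloor$ exponents congruent to $0$ or $n$ modulo $4$. For large $n$ we show that this is the unique largest set of exponents for which such a theorem holds. We also count the irreducible polynomials with these exponents exactly. They exist if and only if $n\equiv\pm1\pmod 8$.
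\end{abstract}

\section{Introduction}

Arithmetic in $\F_{2^n}$ is usually done modulo an irreducible polynomial whose terms occupy convenient positions. Before searching for one, it helps to know whether the chosen positions allow an irreducible polynomial at all. Often they do not, because they force the number of irreducible factors to be even.

Let $n>1$ be odd, and for $S\subset\{1,\ldots,n-1\}$ put $f_S=x^n+\sum_{i\in S}x^i+1\in\F_2[x]$. Call a square-free polynomial of degree $n$ {\it regular} if its number of irreducible factors is odd when $n\equiv\pm1\pmod8$, and even when $n\equiv\pm3\pmod 8$. Bluher \cite{Bluher} proved that $f_S$ is square-free and regular whenever $S$ is contained in
$$B_n=\{\,i\ {\rm odd}:0<i<n/3\,\}\cup\{\,i\equiv n \ (\bmod\ 4):0<i<n\,\}.$$
This explained a gap that Ahmadi and Menezes \cite{AM} had noticed in tables of polynomial bases with a single element of trace one.

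We first remove the hypothesis on the exponents. Write $\Res_h\phi$ for the sum of the residues of $\phi(y)\,dy$ at the roots of $h$.

\begin{theorem}\label{formula}
Let $f=g(x^2)+xh(x^2)\in\F_2[x]$ be square-free of degree $n$. Then $f$ is regular if and only if
$$\delta(f)=\Res_h\left(\frac{y^3h'^3}{g^2h}+\frac{yg'h'}{gh}+\frac{yg'^3}{gh^2}\right)\in\F_2$$
is zero.
\end{theorem}

\begin{theorem}\label{family}
Let $f=A+U(1+V)\in\F_2[x]$. Assume that $A$ has degree $n$ and only exponents $\equiv n\pmod4$, that $U\in\F_2[x^4]$, that $V$ has only odd exponents, and that
$$\deg U+3\deg(1+V)<n.$$
If $f$ is square-free, then it is regular.
\end{theorem}

The case $U=1$, in which $f$ is always square-free, is Bluher's theorem. The case $V=0$ allows every exponent in
$$M_n=\{\,i\equiv0\text{ or }n\ (\bmod\ 4):0<i<n\,\}.$$
Call $T\subset\{1,\ldots,n-1\}$ a {\it Swan set} if all square-free $f_S$ with $S\subset T$ have the same parity of the number of factors. Since $x^n+1$ is regular, this means that they are all regular. So $B_n$ is a Swan set with about $n/3$ elements, and $M_n$ is one with $2\lfloor n/4\rfloor$ elements. No further increase is possible.

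\begin{theorem}\label{optimal}
There are absolute constants $c>0$ and $n_0$ such that the following hold for odd $n\ge n_0$.
\begin{enumerate}
\item[\rm(a)] Every Swan set with more than $(\frac12-c)n$ elements is contained in $M_n$.
\item[\rm(b)] Among the Swan sets $T$ for which every $f_S$ with $S\subset T$ is square-free, the largest are exactly $B_n$ and $n-B_n$.
\end{enumerate}
\end{theorem}

We have not computed $c$ or $n_0$. Some lower bound on $n$ is needed, since $\{1,3,6\}$ is a Swan set for $n=7$.

A parity theorem can only rule out irreducibility. For $M_n$ we prove the converse too. For odd $e\ge1$, let $I_e$ be the number of irreducible polynomials of degree $e$ in $\F_2[x]$ whose exponents are all $\equiv0$ or $e\pmod4$. Let $\chi(a)=1$ for $a\equiv1,3\pmod8$ and $\chi(a)=-1$ for $a\equiv5,7\pmod 8$.

\begin{theorem}\label{count}
We have $I_n>0$ if and only if $n\equiv\pm1\pmod8$. For such $n$,
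\begin{equation}\label{exact}
\sum_{\substack{eab=n\\ a\equiv b\,(8)}} eI_e\,\chi(a)\,2^{e(a-1)(b-1)/4}=
\begin{cases}
\displaystyle\sum_{ab=n}\chi(a)\,2^{(a+1)(b+1)/4}&\text{if }n\equiv1\pmod8,\\[3ex]
\displaystyle2\sum_{ab=n}\chi(a)\,2^{(a+1)(b-1)/4}&\text{if }n\equiv7\pmod8,
\end{cases}
\end{equation}
where $e,a,b$ are positive integers. In particular $nI_n=4\cdot2^{|M_n|}+O(2^{n/3})$.
\end{theorem}

Starting from $I_1=2$, this gives $I_n=2,8,18,60,178,636$ for $n=7,9,15,17,23,25$. For prime $n$ it gives $I_n=(2^{(n+3)/2}-4)/n$ or $(2^{(n+1)/2}-2)/n$, according as $n\equiv1$ or $7\pmod 8$.

Theorem~\ref{formula} also sharpens Bluher's application to traces.

\begin{corollary}
Let $n\equiv\pm3\pmod8$, and let $f_S$ be irreducible with a root $\alpha$ such that $\Tr(\alpha^i)=0$ for $1\le i<n$. Then either $S$ has an element greater than $n/2$, or there is an odd number of $k\in S$ with $k\not\equiv n\pmod4$ and $n-2k\in S$.
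\end{corollary}

\begin{proof}
By \cite{AM}, the elements of $S$ are odd. Suppose they are less than $n/2$. Then equation (\ref{rel}) below reduces to $2n=u_0+2u_1$, and its solutions correspond to the stated $k=n-u_1$. Their number is odd because $f_S$ is not regular.
\end{proof}

The subject goes back to Swan's theorem on trinomials \cite{Swan}. Other families are treated in \cite{FHS,HN,KPS,Kap}, and Ahmadi and Menezes \cite{AM2} gave a simple proof of Bluher's result. Conrad, Conrad and Gross \cite{CCG,CC} used residues to compute $2$-adic discriminants, and we follow them in this. They proved a periodicity of the M\"obius function on the values of a fixed polynomial in $\F_2[x][T^4]$, which is close in spirit to the case $V=0$ of Theorem~\ref{family}. The resultant of $g$ and $h$ appears in Carmon's work \cite{Carmon}.

The method for Theorem~\ref{count} is modeled on Weyl group multiple Dirichlet series \cite{CG}. In particular, the agreement of local and global series, and an extra functional equation like (\ref{step}) below, occur for a different series in the work of Diaconu, Pa\c sol and Popa \cite{DPP}. We do not use their results.

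\section{Residues and discriminants}

We collect the facts on residues that we need. Let $h$ be a monic polynomial over a field.
\begin{enumerate}
\item[(R1)] If $B$ is prime to $h$ and $C\equiv A/B\pmod{h^k}$ is a polynomial, then $\Res_h A/(Bh^k)$ is the coefficient of $y^{-1}$ in the expansion of $C/h^k$ at infinity.
\item[(R2)] If the finite poles of $\phi$ are roots of the coprime polynomials $g,h$, and $\deg\phi\le-2$, then $\Res_g\phi=-\Res_h\phi$.
\item[(R3)] A derivative has no residues. In characteristic $2$, neither does a square.
\end{enumerate}
By (R1), $\Res_h A/(Bh^k)$ is a polynomial over $\Z$ in the coefficients and in the inverse of the resultant of $h$ and $B$. It can therefore be specialized and reduced modulo $2$. Note also that $f=g(x^2)+xh(x^2)\in\F_2[x]$ has derivative $h(x^2)$, so it is square-free exactly when $g$ and $h$ are coprime.

We use the following from \cite[Corollary 3]{Swan}.

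\begin{swan}
Let $F\in\Z[x]$ be monic with square-free reduction $f\in\F_2[x]$. The number of irreducible factors of $f$ is congruent to $\deg f$ modulo $2$ if and only if $\disc F\equiv1\pmod8$.
\end{swan}

\section{Proof of Theorems \ref{formula} and \ref{family}}

Put $n=2N+1$. Let $F=G(x^2)+xH(x^2)$, where $G,H$ have degree $N$ and indeterminate coefficients, except that $H$ is monic. Let $\mathcal R=\prod_{H(\gamma)=0}G(\gamma)$. Our congruences take place in the ring generated over $\Z$ by the coefficients and $1/\mathcal R$. Put
$$\ell_H=yH'/H,\qquad \ell_G=yG'/G,\qquad \ell=\ell_H-\ell_G,\qquad\phi=yH^2/G^2.$$
As $\alpha$ runs over the roots of $F$, its square runs over those of $yH^2-G^2$. Hence $\prod H(\alpha^2)=\mathcal R^2$. Also $F'(\alpha)=H(\alpha^2)(1+2\ell(\alpha^2))$. The symmetric functions of the $\ell(\alpha^2)=(\alpha^2H'(\alpha^2)+\alpha G'(\alpha^2))/H(\alpha^2)$ lie in our ring. So, with $p_k=\sum\ell(\alpha^2)^k$,
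\begin{equation}\label{disc}
\disc F\equiv(-1)^N\mathcal R^2\,(1+2p_1+2p_1^2-2p_2)\pmod 8.
\end{equation}

Now $p_k$ is the sum of the residues of $\ell^k\,d\log(1-\phi)$ at the points where $\phi=1$. The other poles of this form are roots of $G$ or $H$, because $\ell(0)=\ell(\infty)=0$. At the roots of $G$ we use
$$d\log(1-\phi)=d\log(1-\phi^{-1})+(1+2\ell)\,dy/y.$$
The form $\ell^k\,d\log(1-\phi)$ at a root $\gamma$ of $H$, and the form $\ell^k\,d\log(1-\phi^{-1})$ at a root $\beta$ of $G$, have residue $0$ if $k=1$. If $k=2$, their residues are $-2\gamma^3H'(\gamma)^2/G(\gamma)^2$ and $-2\beta G'(\beta)^2/H(\beta)^2$.

Let $\delta_1,\delta_2,\delta_3$ be the three terms of $\delta$, formed with $G$ and $H$, and let $r_k=\Res_H\ell^k/y$. The residue theorem and (R2) give
$$p_1=r_1+2r_2,\qquad p_2=2\delta_1-2\delta_3+r_2+2r_3.$$
Since $\Res_H\ell_H^k/y=N^k$, we have $r_1=N$ and $r_2=N^2-2\delta_2$. Modulo $2$ we have $\ell_H^2\equiv\ell_H+y\ell_H'$, and likewise for $\ell_G$. So $(\ell_H^2\ell_G-\ell_H\ell_G^2)/y\equiv(\ell_H\ell_G)'$, and $r_3\equiv N\pmod2$ by (R3).

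Substitute in (\ref{disc}), and specialize $F$ to a monic lift of $f$. Then $\mathcal R$ is odd, and we obtain
$$\disc F\equiv c_n+4\delta(f)\pmod8,$$
where $c_n$ depends only on $n$. For $F=x^n+1$ we have $\delta=0$ and $\disc F=(-1)^Nn^n$. Thus $c_n\equiv1$ if $n\equiv\pm1\pmod8$, and $c_n\equiv5$ otherwise. The Stickelberger--Swan Theorem now gives Theorem~\ref{formula}.

For Theorem~\ref{family}, write $A=xa(x^2)$ and $V=xv(x^2)$. Then $U=g(x^2)$, $g'=0$, $h=a+gv$ and $ya'=Na$. Therefore $yh'\equiv g\,(Nv+yv')\pmod h$, and
$$\delta(f)=\Res_h\frac{g\,(Nv+yv')^3}{h}.$$
By hypothesis the numerator is zero or has degree less than $N-1$. So $\delta(f)=0$, as required.

When all exponents are odd, $\delta$ has a combinatorial description. Call $n-i$ the {\it gap} of the exponent $i$.

\begin{proposition}
Let $S$ consist of odd numbers, and let $\Gamma$ consist of $0$ and the gaps of $S$. Then $\delta(f_S)$ is the number, modulo $2$, of solutions of
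\begin{equation}\label{rel}
2n=u_0+v_0+2^r(u_1+v_1+2w_1+4w_2+8w_3+\cdots)
\end{equation}
with $r\ge1$ and $u_i,v_i,w_i\in\Gamma$, where $u_i\equiv2$ and $v_i\equiv0\pmod4$.
\end{proposition}

\begin{proof}
Here $g=1$ and $h=y^N(a+b)$. The terms $a=\sum t^{v/2}$ and $b=\sum t^{u/2}$ are sums over the two classes of $\Gamma$ modulo $4$, and $t=1/y$. Since $yh'=Nh+y^Nb$, we see that $\delta(f_S)$ is the coefficient of $t^n$ in $b^3/(a+b)$. This series equals $abW^2+(bW)^2$, where $W=b/(a+b)$. The square has no term $t^n$. Finally,
$$W^2=\sum_{r\ge1}(W+W^2)^{2^r},\qquad W+W^2=\frac{ab}{(a+b)^2}=ab\prod_{i\ge1}(a+b)^{2^i}.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{optSec}

Let $T$ be a Swan set. Reversing polynomials shows that $n-T$ is one too. Let $J$ and $L$ be the sets of elements of $T$ congruent to $n+2$ and to $n$ modulo $4$. A star denotes the corresponding object for $n-T$. Thus $T_0=n-L^*$ is the set of multiples of $4$ in $T$, and $T\subset M_n$ exactly when $J$ and $J^*$ are empty. Lemma~\ref{forbid} below proves the following for each $b\in J$.
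\begin{enumerate}
\item[(F1)] If $j\in J$, $j\le b$ and $l\in L\cup\{n\}$, then $2b+j+l\ne2n$.
\item[(F2)] If $l<l'$ are in $L$, then $3b+l+2l'\ne4n$.
\item[(F3)] Suppose $a\in T_0$, $n-a\in L$ and $3b<n+2a$. Then $a\nmid n+b$, and $a\nmid k+b$ whenever $k,k+a\in L$.
\item[(F4)] With $m=(n-b)/2$, the set $T_0$ meets at most $m/2+o(m)$ classes modulo $m$, as $m\to\infty$.
\end{enumerate}

We argue by contradiction, with a sequence of Swan sets for which $n\to\infty$, and we pass to subsequences freely. Give mass $4/n$ to each point of $J/n$ and of $L/n$. We may assume that these measures converge weakly to measures $\mu_J$ and $\mu_L$, each at most Lebesgue measure on $[0,1]$. We assume the same for $n-T$. Let $\xi,\eta$ be the masses of $\mu_J,\mu_L$. Let $\beta$ be the largest point of the support of $\mu_J$, with $\beta=0$ if $\xi=0$. We claim:
\begin{align}
&\xi\le\min(\beta,1/3),\quad\eta^*\le1-\beta&&\text{if }\beta\le1/2;\label{small}\\
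&\xi+\eta<1,\quad\eta^*\le2/3&&\text{if }\beta>1/2.\label{large}
\end{align}

By (F1) with $l=n$, if $b\in J$ and $n/3<b<n/2$, then $n-2b\notin J$. Hence $\mu_J([0,1/2])\le1/3$. Next apply (F4) with $b/n$ slightly less than $\beta$. If $0<\beta\le1/2$, then $m>n/4$ and $m$ is odd, so the elements of $T_0$ are distinct modulo $m$. This gives $\eta^*\le1-\beta$. If $\beta>1/2$, then $m<n/4$. Half of the classes modulo $m$ then contain at most $n/6+o(n)$ of the multiples of $4$ below $n$, which gives $\eta^*\le2/3$. The remaining inequality $\xi+\eta<1$ is Lemma~\ref{strict}.

We also note that
\begin{equation}\label{low}
\text{if $\eta=1$, then $J\subset(0,n/2)$ for large $n$.}
\end{equation}
Indeed, for $b\ge n/2$ the equation in (F2) has $\gg n$ solutions with $0<l<l'<n$ and $l\equiv l'\equiv n\pmod4$. Each of $l,l'$ determines the other, and $L$ omits only $o(n)$ members of its class.

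\medskip\noindent{\it Proof of (a).} Suppose $T\not\subset M_n$ and $\xi+\eta+\xi^*+\eta^*\ge2$. If $\beta>1/2$, then (\ref{small}) and (\ref{large}) give $\xi+\eta<1$ and $\xi^*+\eta^*\le1$, which is impossible. So $\beta,\beta^*\le1/2$, and (\ref{small}) forces
$$\xi=\beta\le1/3,\qquad\xi^*=\beta^*\le1/3,\qquad\eta+\eta^*=2-\beta-\beta^*.$$
Thus $J$ contains almost all of its class below $\beta n$. Fix $k\ge3$. For all but $o(n)$ multiples $a$ of $4$ with $1/k<a/n<(1+\beta)/k$, we have $ka-n\in J$. By (F3), $a$ and $n-a$ are then not both in $T$. The union of these intervals lies in $(0,1/2)$ and has measure
$$\frac\beta3+\sum_{k\ge4}\min\left(\frac\beta k,\frac1{k(k-1)}\right)\ge\frac\beta3+\sum_{k\ge4}\frac{3\beta}{k(k-1)}=\frac{4\beta}3.$$
The same argument for $n-T$ concerns values $a>n/2$. The pairs $\{a,n-a\}$ partition $M_n$, so $\eta+\eta^*\le2-\frac43(\beta+\beta^*)$. Therefore $\beta=\beta^*=0$, and $T$ omits only $o(n)$ elements of $M_n$.

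By symmetry we may assume that there is some $b\in J$, and $b<n/2$ by (\ref{low}). For a multiple $a$ of $4$ between $n/4$ and $n/2$, let $k$ be the least positive residue of $-b$ modulo $a$. Thus $k$ is $a-b$ or $2a-b$. The numbers $a,n-a,k,k+a$ lie in $M_n$, and each is an at most two-to-one function of $a$. So for some $a$ all four lie in $T$. This contradicts (F3).

\medskip\noindent{\it Proof of (b).} If $a$ is even and $b$ is odd, then $(x+1)^2$ divides $x^n+x^a+x^b+1$. By symmetry we may therefore assume that $T$ consists of odd numbers. Suppose $|T|\ge|B_n|$ and $T\ne B_n$. Then $\xi+\eta\ge4/3$, so $\beta\le1/2$ and $\eta=1$. By (\ref{low}), the largest element $b$ of $J$ satisfies $n/3\le b<n/2$.

By (F1), $n-2b\notin J$, and so $b>n/3$. Also by (F1), $2n-2b-j\notin L$ for each $j\in J$ with $j>n-2b$. Replacing each such $j$ by $2n-2b-j$ maps $T$ injectively into $B_n\setminus\{n-2b\}$. Since $n-2b\in B_n$, this is a contradiction.

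\section{Proof of Theorem \ref{count}}\label{countSec}

Let $\cF$ be the set of nonzero polynomials $A^4+xB^4$ in $\F_2[x]$. Each is uniquely a fourth power times a square-free member of $\cF$. The M\"obius function satisfies
\begin{equation}\label{mu}
\mu(f)=(-1)^{i+j}\qquad\text{for square-free $f\in\cF$ of degree $4i+j$, $j\in\{0,1\}$.}
\end{equation}
This is clear in degrees $0$ and $1$. For $j=1$ it is Theorem~\ref{family}. For $j=0$, apply that theorem to $f/x$ if $x\mid f$, and to $x^{4i+1}f(1/x)$ if not.

We shall give each $f$ a weight that vanishes at $u=1$ once for each prime factor. The sum of the weights has one symmetry coming from (\ref{mu}), and another that comes from counting multiples. Together these determine it.

\medskip\noindent{\it The weights.} We work in $\Q[u,u^{-1}][[w]]$. A bar denotes the involution $(w,u)\mapsto(-w,1/u)$. Put $q=2w$ and $z=w/u^2$, and let $\cS$ be the closed subring $\Q[u+q/u][[w]]$. It contains the symmetric polynomials in $u$ and $q/u$. The lowest coefficient in $w$ of an element of $\cS$ is a polynomial in $u$.

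Let $e\ge1$, and let $\Delta$ be a rational multiple of $w^m$, with $m\ge1$ and $m\equiv e\pmod2$. Call a pair $(X,Y)$ {\it admissible for} $(e,\Delta)$ if
\begin{gather}
\bar X=X,\qquad\bar Y=-Y/u^e,\label{ad1}\\
a:=X-\Delta Y/u^{2e}\in\cS,\qquad b:=(Y-X)/u^e\in\cS.\label{ad2}
\end{gather}
In terms of $a$ and $b$,
\begin{equation}\label{ab}
X=\frac{a+\Delta b/u^e}{1-\Delta/u^{2e}},\qquad Y=\frac{a+u^eb}{1-\Delta/u^{2e}}.
\end{equation}

For $e=1$, an admissible pair is determined by the value of $X$ at $u=1$. To see this, let $(X_0,Y_0)$ be the lowest coefficient in $w$ of a nonzero admissible pair with $X|_{u=1}=0$. By (\ref{ad2}), $X_0\in\Q[u]$ and $Y_0-X_0\in u\Q[u]$. By (\ref{ad1}), $X_0$ is constant, hence zero. Then $Y_0\in u\Q[u]$ and $Y_0=\pm uY_0(1/u)$, so $Y_0=0$, a contradiction. In the same way, a bar-invariant element of $\cS$ is determined by its value at $u=1$.

Put $R(\Delta)=(1+\Delta^2)/(1-\Delta^2)$ and $\rho=-q^2$. Treating $\Delta$ and $q$ as independent variables for the moment, define power series $\psi(\Delta,q)$ and $\omega(\Delta,q)$ by $\omega(0,q)=0$ and
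\begin{equation}\label{psi}
\psi(\Delta)=R(\Delta)+q\Delta\,\psi(\rho\Delta),\qquad
\omega(\Delta)=\omega(\rho\Delta)+R(\Delta)\bigl(2\psi(\Delta)-R(\Delta)-1\bigr).
\end{equation}
Iterating the first equation gives
\begin{equation}\label{psiser}
\psi=\sum_{k\ge0}(-1)^{k(k-1)/2}q^{k^2}\Delta^kR(\rho^k\Delta)
=\sum_{\substack{a,b>0\ {\rm odd}\\a\equiv b\,(8)}}\chi(a)\,q^{(a-1)(b-1)/4}\Delta^{(a+b-2)/4}.
\end{equation}
Here we expanded $R$ and put $\{a,b\}=\{2k+1,\,2k+1+8j\}$ with $j\ge0$. Also put
$$\Pi(\Delta)=\prod_{k\ge0}\frac{(1-\rho^k\Delta u^{-2})(1+\rho^k\Delta u^2)}{1-\rho^{2k}\Delta^2}.$$

Write $u=\exp t$. Lemma~\ref{local} constructs an admissible pair with $X\equiv1\pmod\Delta$, $X=1+O(t)$ and $Y=O(t)$, such that
\begin{equation}\label{jets}
Y=-e\,\psi(\Delta,q^e)\,t+O(t^2)\ \ (e\text{ odd}),\qquad
X^2\Pi(\Delta)=1+\omega(\Delta,q)\,t^2+O(t^3)\ \ (e=1).
\end{equation}
For an irreducible $p$ of degree $e$, let $(X_p,Y_p)$ be this pair for $(e,w^e)$, and let $a_p,b_p$ be as in (\ref{ad2}).

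\medskip\noindent{\it The two symmetries.} For $j,k\in\{0,1\}$ define
$$Z_{jk}=\sum_f z^i\prod_{p\mid f,\ p\ne x}Y_p\prod_{p\nmid f,\ p\ne x}X_p,\qquad Z_j=Z_{j0}X_x+Z_{j1}Y_x.$$
The sum runs over all $i\ge0$ and all square-free $f\in\cF$ of degree $4i+j$ that vanish to order $k$ at $0$. Since $\bar z=-zu^4$, equations (\ref{mu}) and (\ref{ad1}) give
\begin{equation}\label{flip}
\overline{Z_{jk}}=(-u)^{k-j}Z_{jk}.
\end{equation}

Next substitute (\ref{ab}) for every $p$, and expand the factors $(1-z^{\deg p})^{-1}$. This replaces $f$ by its multiples by fourth powers, and gives
$$Z_j=\sum_{d\text{ square-free}}u^{\deg d}E_j(d)\prod_{p\mid d}b_p\prod_{p\nmid d}a_p.$$
Here $E_j(d)$ is the sum of $z^i$ over all multiples of $d$ in $\cF$ of degree $4i+j$.

Let $\deg d=k$. Every class modulo $d$ is a fourth power, so the multiples of $d$ form an $\F_2[x^4]$-submodule of codimension $k$ in $\cF\cup\{0\}$. The degrees occurring in it are thus the $4i$ with $i\ge i_0$ and the $4i+1$ with $i\ge i_1$, where $i_0+i_1=k$. Consequently
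$$E_0=\sum_{i\ge i_0}2^{i-i_0+\max(0,\,i-i_1)}z^i,\qquad E_1=\sum_{i\ge i_1}2^{i-i_1+\max(0,\,i+1-i_0)}z^i.$$
From this we find:
$$\begin{array}{c|c|c}
&E_0-2zE_1&E_1/2-E_0\\\hline
i_0\le i_1&2^{-i_0}\sum_{i_0\le i\le i_1}(2z)^i&-2^{-i_0}\sum_{i_0\le i<i_1}(2z)^i\rule{0pt}{3ex}\\[1ex]
i_0>i_1&-2^{-i_1}\sum_{i_1<i<i_0}(2z)^i&2^{-i_1-1}\sum_{i_1\le i<i_0}(2z)^i
\end{array}$$
Since $2z=(q/u)/u$, both $u^k(E_0-2zE_1)$ and $u^{k-1}(E_1/2-E_0)$ are symmetric polynomials in $u$ and $q/u$. Hence $(Z_0,Z_1/2)$ satisfies (\ref{ad2}) for $(1,4w)$. By (\ref{flip}) it is admissible.

At $u=1$ only $f=1$ contributes to $Z_0$, and $Z_0=1$ there. By uniqueness, $(Z_0,Z_1/2)$ is the pair of Lemma~\ref{local} for $(1,4w)$.

\medskip\noindent{\it The case $n\equiv1\pmod8$.} Only irreducible $f$ contribute to the coefficient of $t$ in $Z_1$. By (\ref{jets}),
$$\sum_{e\equiv1\,(4)}eI_e\,w^{(e-1)/4}\psi(w^e,q^e)=2\psi(4w,q).$$
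Insert (\ref{psiser}) and take the coefficient of $w^{(n-1)/4}$. The result is (\ref{exact}).

\medskip\noindent{\it The case $n\equiv7\pmod8$.} Only $f=xp$, with $p$ irreducible, contributes to the coefficient of $t$ in $Z_{01}$. Thus
$$Z_{01}=-Ct+O(t^2),\qquad C=\sum_{e\equiv3\,(4)}eI_e\,w^{(e+1)/4}\psi(w^e,q^e).$$
To find $C$ we compute $W=Z_{00}Z_{11}-Z_{01}Z_{10}$. Our proof of (\ref{ad2}) for $(Z_0,Z_1/2)$ works for arbitrary $a_x,b_x\in\cS$. So the matrix
$$\begin{pmatrix}1&-4z\\-1/u&1/u\end{pmatrix}
\begin{pmatrix}Z_{00}&Z_{01}\\Z_{10}/2&Z_{11}/2\end{pmatrix}
\frac1{1-z}\begin{pmatrix}1&zu\\1&u\end{pmatrix}$$
has entries in $\cS$. Taking determinants gives $W(1-4z)/(1-z)\in\cS$.

Now $\Pi(\Delta)/(1-\Delta u^{-2})$ is a unit of $\cS$, since each $(1+\rho^k\Delta u^2)(1-\rho^{k+1}\Delta u^{-2})$ is symmetric in $u$ and $q/u$. Hence $W\,\Pi(4w)/\Pi(w)$ lies in $\cS$. It is bar-invariant by (\ref{flip}), and it equals $1$ at $u=1$. Therefore $W=\Pi(w)/\Pi(4w)$.

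The map $f\mapsto x^{4i+1}f(1/x)$ shows that $Z_{00}=Z_{11}$. It follows that
$$Z_0^2-WX_x^2=Z_{01}(Z_1X_x+Z_0Y_x).$$
Comparing the coefficients of $t^2$ by means of (\ref{jets}), we get
$$C=\frac{\omega(4w,q)-\omega(w,q)}{\psi(w,q)+2\psi(4w,q)}.$$
Lemma~\ref{quotient}, with $\Delta=w$ and $q=2w$ small, evaluates this quotient. The coefficient of $w^{(n+1)/4}$ gives (\ref{exact}).

\medskip\noindent{\it Conclusion.} If $n\equiv\pm3\pmod8$, then $I_n=0$ by Theorem~\ref{family}. Let $n\equiv\pm1\pmod8$. On the left of (\ref{exact}), the term with $e=n$ is $nI_n$. There are at most $4n$ other terms. Each is less than $2^{n/4}$ in absolute value, because $eI_e\le2^e$ and $a+b\ge6$.

On the right, the term $(a,b)=(1,n)$, together with $(n,1)$ if $n\equiv1\pmod 8$, contributes $4\cdot2^{|M_n|}\ge2^{(n+1)/2}$. There are at most $2\sqrt n$ other terms. Each is at most $2^{n/3+1}$ in absolute value, and at most $2^{3n/10+2}$ unless $a$ or $b$ is $3$. This proves the asymptotic formula. It also gives
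$$nI_n\ge2^{(n+1)/2}-4\sqrt n\,2^{n/3}-4n\,2^{n/4},$$
which is positive for $n\ge31$. The six smaller values of $I_n$ follow from (\ref{exact}) and were listed in the introduction.

\section{Some lemmas}

It remains to prove four lemmas. The first two use the notation of Section~\ref{optSec}, and the last two that of Section~\ref{countSec}.

In a solution of (\ref{rel}), the {\it weight} of a nonzero gap is the sum of the powers of $2$ by which it is multiplied. The binary digits of the weights determine the solution. The gaps $\equiv2\pmod4$ have total weight at least $3$. For a Swan set, $\delta(f_S)=0$ for all $S\subset J\cup L$. Induction on $|S|$ therefore shows:
\begin{equation}\label{even}
\text{an even number of solutions of (\ref{rel}) use exactly the gaps of $S$.}
\end{equation}

\begin{lemma}\label{forbid}
Statements {\rm(F1)--(F4)} hold.
\end{lemma}

\begin{proof}
In terms of gaps, the equation in (F1) is $2n=u'+v+2u$ with $u'\ge u$. This is a solution of (\ref{rel}). Any other possible weights on the same gaps give a larger sum, contrary to (\ref{even}). The equation in (F2) is $2n=3u+v+2v'$ with $v>v'>0$. The same argument applies, since $v$ and $v'$ cannot both have weight $1$.

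For (F3), let $K$ be $\{n-a\}$ or $\{n-a,k\}$, and take
$$f=(1+x^a)\Bigl(1+\sum_{i\in K}x^i\Bigr)+x^b,$$
which is $f_S$ for some $S\subset T$. With $s=(b-1)/2$ and $v=\sum_{i\in K}y^{(i-1)/2}$, we have $g=1+y^{a/2}$ and $h=gv+y^s$. These are coprime, $g'=0$, and $yh'\equiv y^s\pmod h$. The hypothesis $3b<n+2a$ lets us apply (R2), and then (R3) gives
$$\delta(f)=\Res_g\frac{y^{3s}}{g^2h}=\Res_g\left(\frac{y^{2s}}{g^2}+\frac{y^sv}g\right)=\#\{i\in K:a\mid i+b\}\bmod2.$$
This must vanish for both choices of $K$.

For (F4), take $S$ to consist of $b$ and a subset $S_0$ of $T_0$. Then $h=y^s(y^m+1)$ and $g^2=E:=1+\sum_{a\in S_0}y^a$. The algebra $\mathcal A=\F_2[y]/(y^m+1)$ is a product of $\nu$ fields. Here $\nu=o(m)$, since $y^m+1$ has distinct irreducible factors. If $E$ is a unit of $\mathcal A$, then $f_S$ is square-free, and $0=\delta(f_S)=\Tr(y^b/E)$.

Let $\mathcal V\subset\mathcal A$ be spanned by the $y^a$ with $a\in T_0$. Its dimension is the number of classes that $T_0$ meets. On each of the $\nu$ fields choose a linear form taking $1$ to $1$. If $v\in\mathcal V$ is killed by all of them, then $1+v$ is a unit. So $1+\mathcal V$ contains at least $2^{\dim\mathcal V-\nu}$ units. On the other hand, their number is
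$$\sum_{E\in(1+\mathcal V)\cap\mathcal A^\times}(-1)^{\Tr(y^b/E)}
=\frac1{|\mathcal V^\perp|}\sum_{c\in\mathcal V^\perp}(-1)^{\Tr c}\sum_{E\in\mathcal A^\times}(-1)^{\Tr(cE+y^b/E)}.$$
The inner sum is a product of $\nu$ Kloosterman sums. Over a field $\F$, such a sum with a nonzero parameter is at most $2|\F|^{1/2}$ in absolute value \cite[Theorem 5.45]{LN}. So the inner sum is at most $2^{\nu+m/2}$, and $\dim\mathcal V\le m/2+2\nu$.
\end{proof}

\begin{lemma}\label{strict}
If $\beta>1/2$, then $\xi+\eta<1$.
\end{lemma}

\begin{proof}
Suppose $\xi+\eta\ge1$. Since $\mu_J([0,1/2])\le1/3$, we have $0<\xi<1$, and so $\eta>0$. Let $\lambda$ be the largest point of the support of $\mu_L$, and put $K=n^{1/20}$.

Consider pairs $(u,e)$, where $u$ is a gap of $J$ and $e$ is either $u$ or a gap of $L$. Call the pair {\it generic} if $u,e\ge n/K$ and the distinct numbers among $n,u,e$ satisfy no nontrivial linear relation with integer coefficients of size at most $K^3$. All but $o(n)$ choices of $u$ make $(u,u)$ generic. For each such $u$, all but $o(n)$ choices of $e$ make $(u,e)$ generic.

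We claim that for a generic pair one can delete $o(n)$ elements from $J$ and $L$, uniformly in the pair, so that
\begin{equation}\label{avoid}
j+l\ne2u+2ke\qquad\text{for all }j\in J,\ l\in L,\ k\ge0.
\end{equation}
First delete the elements whose gap is $u$, $e$, or less than $n/K$. If (\ref{avoid}) fails, then $k\le K$, and the gaps $u_0,v_0$ of $j,l$ satisfy $2n=u_0+v_0+2(u+ke)$. Expanding $k$ in binary (or $k+1$, if $e=u$) makes this a solution of (\ref{rel}). By (\ref{even}) there is another solution with the same gaps. It has different weights, all at most $2K$.

If $u_0$ and $v_0$ had equal weights in it, eliminating $u_0+v_0$ would give a nontrivial relation among $n,u,e$ with coefficients $O(K^2)$. So their weights differ, and $u_0$ is determined by $k$ and the at most four weights. Deleting $O(K^5)$ further elements proves the claim.

Let $\varepsilon=\min(1-\beta,1-\lambda)$, and suppose first that $\varepsilon>0$. Take the largest $k\ge0$ with $2(1-\beta)+2k\varepsilon<1$. This quantity is at least $1-2\varepsilon\ge\beta+\lambda-1$. Choose generic pairs with $u/n$ slightly above $1-\beta$ and $e/n$ slightly above $\varepsilon$, so that $(2u+2ke)/n$ tends to some $\sigma\in(\beta+\lambda-1,1)$. After the deletions, $J$ and $2u+2ke-L$ are disjoint subsets of one class modulo $4$. Hence
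$$\xi+\eta\le\max(\beta,\sigma)-\min(0,\sigma-\lambda)<1,$$
a contradiction.

Now let $\varepsilon=0$, and fix $\sigma$ with $2(1-\beta)<\sigma<1$. For each small $\theta>0$ and all large $n$, there are generic pairs with $2u\le\sigma n$ and $e\le\theta n$. Implied constants below depend only on $\sigma$.

Given such a pair, couple each class $j\bmod2e$, where $j\equiv n+2\pmod4$, with the class $2u-j$. There are $e/2$ couples, and each class has $n/(2e)+O(1)$ members in $[0,n]$. Make the deletions. If $J$ and $L$ both meet a couple, then by (\ref{avoid}) their largest elements in it have sum less than $2u$. The couple then holds at most $\sigma n/(2e)+O(1)$ elements of $J\cup L$. Any other couple holds at most $n/(2e)+O(1)$.

Together the couples hold at least $n/4-o(n)$ elements. It follows that $J$ differs in $O(\theta n)$ places from a union of classes modulo $2e$. Likewise $L$ differs in $O(\theta n)$ places from the union of the partners of the remaining classes. Letting $\theta\to0$, we see that $\mu_J$ and $\mu_L$ are multiples of Lebesgue measure, and that $\xi+\eta=1$.

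Call $t$ a {\it period} if $J$ and $J+t$ differ in $O(\theta n)$ places. We have shown that $2e$ is a period for every pair as above. One of $\xi,\eta$ is at least $1/2$. So these $e$ include a set $G\subset[0,\theta n]$, lying in one class modulo $4$, with at least $(1/8-o(1))\theta n$ elements.

If $4\mid t$ and $0<t\le\theta n/8$, then two of the sets $G$, $G+t$, $G+2t$ must meet. Thus $2t$ or $4t$ is a difference of two periods, and $4t$ is a period. There is also a period $2u\equiv4\pmod8$ with $u\le\theta n/12$. Adding its first three multiples, we find that every multiple of $4$ in $[0,\theta n/2]$ is a period, with a uniform constant.

But $J$ is uniformly distributed, so the mean of $|J\cap(J+t)|$ over these $t$ is $(\xi^2+O(\theta))n/4$. Hence $\xi-\xi^2=O(\theta)$, which is false for small $\theta$.
\end{proof}

\begin{lemma}\label{local}
For each $(e,\Delta)$ there is an admissible pair with $X\equiv1\pmod\Delta$, $X=1+O(t)$ and $Y=O(t)$ that satisfies {\rm(\ref{jets})}.
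\end{lemma}

\begin{proof}
In this proof write $u,q,t$ for $u^e,q^e,et$. Put $s=u+q/u\in\cS$, $\kappa=\bar\Delta=(-1)^e\Delta$ and $\Delta'=q^2\kappa$. Given a pair $(X',Y')$ admissible for $(e,\Delta')$, define
\begin{equation}\label{step}
\binom XY=\frac1D\begin{pmatrix}n_{11}&n_{12}\\n_{21}&n_{22}\end{pmatrix}\binom{X'}{Y'},\qquad D=(1-\Delta u^{-2})(1-\kappa u^2),
\end{equation}
where
\begin{align*}
n_{11}&=1-\kappa\Delta-\kappa(1-\Delta)u-\Delta(1-\kappa)/u,& n_{12}&=q\kappa(1-\kappa\Delta)(1-1/u),\\
n_{22}&=q\kappa\bigl(1-\kappa\Delta-(1-\kappa)u-(1-\Delta)/u\bigr),& n_{21}&=(1-\kappa\Delta)(1-u).
\end{align*}
We claim that $(X,Y)$ is admissible for $(e,\Delta)$. The bar exchanges $\kappa$ and $\Delta$. It fixes $q\kappa$, $D$, $n_{11}$ and $n_{22}$, and multiplies $n_{12}$ by $-u$ and $n_{21}$ by $-1/u$. This gives (\ref{ad1}).

Next, $D'=(1-\kappa u^2)(1-\Delta'u^{-2})=(1+q\kappa)^2-\kappa s^2$ is a unit of $\cS$. Let $a',b'\in\cS$ belong to $(X',Y')$. By (\ref{ab}),
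$$P_1:=\frac{X'+q\kappa Y'}{1-\kappa u^2}=\frac{(1+q\kappa)a'+q\kappa sb'}{D'},\qquad
P_2:=\frac{uX'+qY'/u}{1-\kappa u^2}=\frac{sa'+q(1+q\kappa)b'}{D'}$$
lie in $\cS$. Formula (\ref{step}) is exactly (\ref{ab}) with $a=(1-\kappa\Delta)P_1-\kappa(1-\Delta)P_2$ and $b=-(1-\kappa)P_1$. This gives (\ref{ad2}).

Let $\Delta_k$ be the $k$th iterate of $\Delta\mapsto\Delta'$. The pair $(1,1-u)$ is admissible for $(e,\Delta_k)$ modulo $\Delta_k$, and the $k$th matrix fixes it modulo $\Delta_k$. Apply the product of the first $k$ matrices to this pair. The results converge as $k\to\infty$. The limit is admissible, because the computation above is valid modulo any power of $w$. It satisfies $X\equiv1\pmod\Delta$.

At $u=1$ the matrix in (\ref{step}) is diagonal, with entries $1$ and $-q\kappa$. So $X=1$ and $Y=0$ there. Now let $e$ be odd, so that $\kappa=-\Delta$. We have $n_{21}/D=-Rt+O(t^2)$, so the coefficient of $-t$ in $Y$ obeys the recursion for $\psi$. Moreover,
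$$n_{11}=1-\Delta^2+2\Delta t-\Delta^2t^2+O(t^3),\qquad D=1-\Delta^2+4\Delta t+O(t^3),$$
and $n_{12}Y'/(n_{11}X')=R(\psi-R)t^2+O(t^3)$. For $e=1$ it follows that
$$\frac{X^2\Pi(\Delta)}{X'^2\Pi(\Delta')}=\frac{(n_{11}+n_{12}Y'/X')^2}{(1-\Delta^2)D}=1+R(2\psi-R-1)t^2+O(t^3).$$
This is the recursion for $\omega$.
\end{proof}

\begin{lemma}\label{quotient}
Fix a complex number $q$ with $0<|q|<1$. For $|q|^2<|\Delta|<1$,
$$\frac{\omega(q^2/\Delta)-\omega(\Delta)}{\psi(\Delta)+(q/\Delta)\psi(q^2/\Delta)}
=2\sum_{\substack{a,b>0\\ab\equiv7\,(8)}}\chi(a)\,q^{(a+1)(b-1)/4}\Delta^{(a-b+2)/4}.$$
\end{lemma}

\begin{proof}
Iterating (\ref{psi}) shows that $\psi$ and $\omega$ are meromorphic in $\Delta$, with poles only at $\pm\rho^{-k}$ for $k\ge0$. Let $\Phi$ and $\Theta$ be the numerator and denominator on the left. Apply (\ref{psi}) at $\Delta$ and at $-1/\Delta$, using $R(-1/\Delta)=-R(\Delta)$. We obtain
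\begin{equation}\label{shift}
\Theta(\Delta)=q\Delta\,\Theta(\rho\Delta),\qquad\Phi(\rho\Delta)=\Phi(\Delta)+2R(\Delta)\Theta(\Delta).
\end{equation}
Near $\Delta=\pm1$ we have $\Theta=R+O(1)$ and $\Phi=-R^2+O(R)$. So $\Theta$ has two poles modulo the group $\rho^{\Z}$, both simple. By (\ref{shift}) and the argument principle, it has three zeros modulo $\rho^{\Z}$.

Both $\Theta$ and $\Phi$ vanish at $\Delta=-q$, where $q^2/\Delta=\Delta$. By (\ref{psi}) they also vanish at $\Delta=\pm\sqrt{-1}$, where $R=0$ and $q^2/\Delta=\rho\Delta$. These three points are distinct modulo $\rho^{\Z}$, and by (\ref{shift}) both functions vanish on their orbits. Hence $C=\Phi/\Theta$ is holomorphic off $\pm\rho^{\Z}$, and $C+R$ is holomorphic for $|\rho|<|\Delta|<1/|\rho|$.

Write $C=\sum c_m\Delta^m$ for $|\rho|<|\Delta|<1$. By (\ref{shift}), $C(\rho\Delta)=q\Delta(C+2R)$. Expand this for $1<|\Delta|<1/|\rho|$. There $C+2R$ equals $\sum c_m\Delta^m$ plus the expansions of $R$ at $0$ and at $\infty$, as formal Laurent series. We find
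$$c_m=(-1)^{m+1}q^{2m+1}c_{m+1}-r_m,$$
where $r_m=2\,{\rm sgn}(m)$ for even $m$, and $r_m=0$ for odd $m$. Substitution shows that a bounded solution is
$$c_m=-2\sum_{\substack{l\ {\rm even}\\ l\ge m,\ l>-m}}(-1)^{(l+m)(l+m+1)/2}\,q^{l^2-m^2}.$$
Any other solution differs from this one by a multiple of $\pm q^{-m^2}$, and so grows too fast to give a convergent Laurent series. Putting $a=2(l+m)-1$ and $b=2(l-m)+1$ yields the stated formula.
\end{proof}

\end{document}
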